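# Split invariance characterizes CFMMs with fees and their prediction markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frongillo, Papireddygari and Waggoner characterized fee-free constant-function market makers (CFMMs) by four axioms and proved them equivalent to cost-function prediction markets. Their path independence axiom excludes fees. We impose it only on consecutive trades that reverse no asset, and characterize the resulting markets for any number of assets.

With four or more assets the answer is rigid. If no nonzero trade can be undone for free, every trade must change a single potential by exactly a sum of per-asset fees. The potential, the fees and their continuity are all derived from the axioms. This conclusion is false for three assets. We also extend the equivalence with prediction markets, and show that scale invariance leaves an $(n+1)$-parameter family of fee schedules.

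## 1. Previous results

Frongillo, Papireddygari and Waggoner [FPW, Theorems 1 and 4] consider markets whose menu of trades depends only on current reserves. They show that Liquidation, NoDominatedTrades, PathIndependence and DemandResponsiveness characterize the rule $\varphi(y)=\varphi(x)$, with $\varphi$ continuous, increasing and quasiconcave. Positive reserves require an additional boundary condition. Their Theorems 2 and 3 identify CFMMs with cost-function prediction markets. (Their StrongPathIndependence, as printed, says only that menus depend on reserves. Their proof also uses PathIndependence, so we count it as a hypothesis.)

The closest other results are these.

* Angeris et al. [A+] construct a canonical homogeneous potential for fee-free markets. Their theory with fees concerns a single trade.
* Lee [L] proves, very generally and allowing fees, that absence of arbitrage is equivalent to the existence of an increasing invariant. This does not give the form of the trading rule.
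* Bichuch and Feinstein [BF] construct a two-asset fee that is indifferent to order splitting. Voronin et al. [V+] characterize path-independent fees for the two-asset constant-product pool. Both start from a given potential.
* Schlegel, Kwaśnicki and Mamageishvili [SKM] characterize the constant-elasticity pools and the logarithmic market scoring rule (LMSR), using an independence axiom. Assmann and Degenbaev [AD] characterize weighted geometric means. Both classifications are fee-free.
* Abernethy et al. [AFLV] introduce volume-parameterized prediction markets. Cotton [C] drops convexity from a path-independent cost function and adds a prescribed proportional fee.

Feys [F] notes that an axiomatic theory of fee schedules is missing. To my knowledge, no earlier result derives both the potential and the form of the fees from axioms on trades.

## 2. Model and new results

Let $n\ge2$, and let $\Omega$ be $\mathbb R^n$ or $\mathbb R^n_{>0}$. Write $x\oplus t=x+t\mathbf 1$ in the first case and $x\oplus t=e^tx$ in the second. Vectors are ordered coordinatewise, and $x\gneq y$ means $x\ge y$ and $x\neq y$. A function is *increasing* if $x\gneq y$ implies $f(x)>f(y)$. Two continuous increasing functions are *equivalent* if they differ by composition with an increasing homeomorphism between intervals.

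A *market* is a reflexive relation on $\Omega$. Here $x\to y$ means that the trade $y-x$ is accepted at reserves $x$. The market is **split-invariant** if it satisfies the following three axioms.

* **(L)** For all $x,y$ there are $t,t'$ with $x\to y\oplus t$ and $x\oplus t'\to y$.
* **(N)** No state has two distinct comparable successors, or two distinct comparable predecessors.
* **(S)** If $x\to y\to z$ and $(y_i-x_i)(z_i-y_i)\ge0$ for all $i$, then $x\to z$.

By reflexivity and (N), every nonzero trade has coordinates of both signs.

These axioms follow from those of [FPW]. Their Liquidation says that for all $r,r'\gneq0$ there is $\beta\ge0$ with $x\to x+r-\beta r'$. This gives the first half of (L), and NoDominatedTrades is the first half of (N). PathIndependence is full transitivity, which gives (S). If $x\to y\to x\oplus t$, transitivity forces $t=0$. So their relation is symmetric, and the second halves of (L) and (N) follow.

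We use two optional axioms. The first is DemandResponsiveness from [FPW].

* **(DR)** If $x\to y=x+r-r'$ and $y\to y+\alpha r-\beta r'$, with $r,r'\gneq0$ and $\alpha,\beta>0$, then $\beta\le\alpha$.
* **Convexity.** Each set $A(x)=\{y: y\ge z\text{ for some }z\text{ with }x\to z\}$ is convex.

Let $\mathcal P$ be the family of nonempty proper subsets of $[n]$. For $P\subseteq[n]$ put
$$K_P=\{r: r_i\ge0\text{ for }i\in P,\ r_i\le0\text{ for }i\notin P\}.$$
Continuous increasing functions $(\varphi_P)_{P\in\mathcal P}$ on $\Omega$ are *compatible* if, whenever $P\subseteq P'$, the functions $\varphi_P$ and $\varphi_{P'}$ are equivalent on every slice obtained by fixing the coordinates in $P'\setminus P$. We abbreviate $\varphi_{\{i,j\}}$ to $\varphi_{ij}$, and so on.

**Theorem 1 (all $n\ge2$).**

(a) A market is split-invariant if and only if there is a compatible family such that
$$x\to y\iff y-x\in K_P\text{ and }\varphi_P(y)=\varphi_P(x)\text{ for some }P\in\mathcal P.$$
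The test gives the same answer for every $P$ with $y-x\in K_P$.

(b) Such a market satisfies (DR) if and only if each $\varphi_P$ is quasiconcave on every segment with direction in $K_P$.

(c) If such a market is convex, each $\varphi_P$ is quasiconcave. It then satisfies (DR) and, on $\mathbb R^n$, Liquidation.

Theorem 1 allows $2^n-2$ potentials. Our main result reduces them to one.

A market is *reversible* if $x\to y$ implies $y\to x$. It *has a spread* if $x\to y\to x$ implies $x=y$. A *fee system* consists of a continuous $\Phi:\Omega\to\mathbb R$ and continuous one-variable functions $g_1,\dots,g_n$ such that
$$\Phi_P(x):=\Phi(x)-\sum_{i\in P}g_i(x_i)$$
is increasing for every $P\in\mathcal P$. Its market is
$$x\to y\iff \Phi(y)-\Phi(x)=\sum_{i:\,y_i>x_i}\big(g_i(y_i)-g_i(x_i)\big).\tag{1}$$

**Theorem 2 (main theorem).** Let $n\ge4$.

(a) A market is split-invariant and reversible if and only if it is a CFMM, meaning that it has the form (1) with $g=0$. For these markets, (DR), convexity and quasiconcavity of $\Phi$ are equivalent.

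(b) Every split-invariant market with a spread has the form (1). Its fee system is unique up to a common positive factor and additive constants. Conversely, every fee system defines a split-invariant market.

(c) The market (1) is convex if and only if every $\Phi_P$, $P\in\mathcal P$, is quasiconcave and every $g_i$ is nondecreasing. In that case:

* it has a spread if and only if at most one $g_i$ fails to be strictly increasing;
* every sequence of trades from $x$ ends in $A(x)$, so no sequence beats a single trade and there is no arbitrage.

(d) Four assets are necessary. For $n=3$, part (a) fails even under (DR), and part (b) fails even for convex markets.

Part (a) obtains the CFMM conclusion of [FPW] when path independence is assumed only for non-reversing trades and for exact undoing. Parts (b) and (c) exactly characterize the convex split-invariant markets with a spread, all of which [FPW] exclude. This class is large: take any concave increasing $\Phi_0,g_1,\dots,g_n$ and put $\Phi=\Phi_0+\sum_i g_i$.

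Theorem 3 in Section 6 extends the prediction-market equivalence. Theorem 4 in Section 7 treats scale and translation invariance.

**Scope.** As in [FPW, Theorem 1], menus depend only on reserves, and here any fees stay in the pool. Markets in which only some nonzero trades are reversible are covered by Theorem 1, but I do not claim (1) for all of them. The literal Uniswap v2 fee violates (S) [DBL] and is not covered.

Split invariance, compatibility, reversibility, spread and the form (1) are preserved by coordinatewise logarithms. We therefore take $\Omega=\mathbb R^n$ in arguments that involve only these notions.

## 3. Two lemmas

We repeatedly use a consequence of the intermediate value theorem. Let $f$ be continuous and increasing near $z$, and let $d\gneq0$. For $(y,c)$ near $(z,f(z))$, the equation $f(y+td)=c$ has a unique small solution $t$, which is continuous in $(y,c)$.

**Lemma 1.** Let $f,\psi$ be continuous and increasing on $\mathbb R^m$, $m\ge2$. They are equivalent if either of the following holds.

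(i) $\psi$ is locally constant on each level set of $f$.

(ii) For some nonempty proper $P\subset[m]$, the conditions $f(x)=f(y)$ and $y-x\in K_P$ imply $\psi(x)=\psi(y)$.

*Proof.* Each line parallel to $\mathbf1$ meets each level set of $f$ exactly once, at a point depending continuously on the line. Level sets are therefore connected. Under (i) we get $\psi=h\circ f$. The identity $h(f(t\mathbf1))=\psi(t\mathbf1)$ shows that $h$ is an increasing homeomorphism.

Assume (ii) and fix $x$. On the convex set $x+\operatorname{int}K_P$, the function $f$ takes values above and below $f(x)$. So $f(u)=f(x)$ for some $u$ in that set. Every $y$ near $x$ on the same level has $u-y\in K_P$, hence $\psi(y)=\psi(u)$. Thus (i) holds. ∎

The next proof is the standard holonomy argument from foliation theory, with monotonicity replacing smoothness.

**Lemma 2.** Let $f_\alpha$ be continuous increasing functions on open sets $U_\alpha$ covering $\mathbb R^n$. Suppose any two are equivalent near each common point. Then some continuous increasing $\varphi$ on $\mathbb R^n$ is locally equivalent to every $f_\alpha$.

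*Proof.* A *lift from $x$* is a continuous path $\gamma(s)=(1-s)x+\lambda(s)\mathbf1$, with $\lambda(0)=0$, along which each $f_\alpha$ is locally constant where defined. Lifts exist and continue uniquely for short times.

Nearby points of a lift cannot differ by a strictly positive vector. Hence $\lambda$ is Lipschitz with constant $\|x\|_\infty$. A lift on a half-open interval therefore extends to the endpoint, so the lift exists on $[0,1]$. Put $\varphi(x)=\lambda(1)$.

Fix $x_0$, with lift $\gamma_0$. Choose $0=s_0<\dots<s_m=1$ so that $\gamma_0([s_{k-1},s_k])$ lies in the domain of one function $f_k$ of the family. Near $\gamma_0(s_k)$ write $f_{k+1}=h_k\circ f_k$.

For $x$ near $x_0$, put $c_1=f_1(x)$ and $c_{k+1}=h_k(c_k)$. By compactness, the equation $f_k((1-s)x+\lambda\mathbf1)=c_k$ has a continuous solution close to $\gamma_0$ on $[s_{k-1},s_k]$. These pieces agree at their endpoints and form the lift from $x$. Thus
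$$f_m(\varphi(x)\mathbf1)=h_{m-1}\circ\dots\circ h_1(f_1(x)).$$
So $\varphi$ is equivalent to $f_1$ near $x_0$. It is therefore continuous and locally increasing, and hence increasing. ∎

## 4. Proof of Theorem 1

### 4.1 From the axioms to potentials

By (L) and (N), there is a unique number $Q(x,y)$ with $x\to y+Q(x,y)\mathbf1$. Clearly $Q(x,x)=0$ and $Q(x,y+t\mathbf1)=Q(x,y)-t$. We need three further properties.

*$Q$ is continuous and decreasing in $y$.* Two successors of $x$ cannot differ by a strictly positive vector, so $|Q(x,y)-Q(x,y')|\le\|y-y'\|_\infty$. By (N), the difference $Q(x,y)-Q(x,y')$ never vanishes on the convex set of pairs with $y'\gneq y$. It is positive when $y'=y+\mathbf1$, hence on the whole set.

*$Q$ is increasing in $x$.* If $x'\gneq x$, the continuous function $Q(x',\cdot)-Q(x,\cdot)$ never vanishes, by (N). It is positive at $x'$, hence everywhere.

*$Q$ is jointly continuous.* The map $t\mapsto Q(x+t\mathbf1,y)$ is increasing, and it is onto $\mathbb R$ by (L). So it is continuous. Squeezing between $x\pm\varepsilon\mathbf1$ gives continuity in $x$, and the Lipschitz bound gives joint continuity.

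Fix $P\in\mathcal P$, with indicator vector $\mathbf1_P$. For $u\in\mathbb R^n$, let $f_u$ be the restriction of $Q(\cdot,u)$ to the open set
$$U_u=\{x: u+Q(x,u)\mathbf1-x\in\operatorname{int}K_P\}.$$
A valid trade $\delta\mathbf1_P+t\mathbf1$ with $\delta>0$ has coordinates of both signs. So $-\delta<t<0$, and the trade lies in $\operatorname{int}K_P$. In particular $x\in U_{x+\mathbf1_P}$, so these sets cover $\mathbb R^n$. By (S),
$$x\to y,\quad y-x\in K_P,\quad y\in U_u\quad\Longrightarrow\quad Q(x,u)=Q(y,u).\tag{2}$$

Let $x_0\in U_u\cap U_{u'}$. Put $v=x_0+\delta\mathbf1_P$ and $w(x)=v+Q(x,v)\mathbf1$. For small $\delta$ and all $x$ near $x_0$, we have $w(x)-x\in K_P$ and $w(x)\in U_u\cap U_{u'}$. By (2),
$$f_u(x)=h_u(Q(x,v)),\qquad h_u(t):=Q(v+t\mathbf1,u),$$
and likewise for $u'$. So $f_u$ and $f_{u'}$ are locally equivalent. Let $\varphi_P$ be the function given by Lemma 2.

We claim that, for $r=y-x\in K_P$,
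$$x\to y\iff\varphi_P(x)=\varphi_P(y).\tag{3}$$
This is clear if $r\ge0$ or $r\le0$. Otherwise write $r=r^+-r^-$, and consider the decreasing polygonal path from $x+r^+$ through $y$ to $x-r^-$. It lies in $x+K_P$ and in the box spanned by $x$ and $y$. By continuity and monotonicity, it contains exactly one successor of $x$ and exactly one point on the $\varphi_P$-level of $x$. Therefore, on any box, either implication of (3) for all pairs gives the other.

On small boxes the forward implication follows from (2), so (3) holds locally.

Now suppose $\varphi_P(x)=\varphi_P(y)$. For $s\in[0,1]$ there is a unique $\lambda(s)\in[0,1]$ placing $x+sr^+-\lambda(s)r^-$ on this level. The function $\lambda$ is continuous and increasing. Cut this path into short pieces. Each is a valid trade in $K_P$, so (S) gives $x\to y$. This proves the backward implication globally, and hence (3).

Finally, let $P\subseteq P'$. On a slice fixing $P'\setminus P$, the cones $K_P$ and $K_{P'}$ give the same orthant, which has both signs. Compatibility follows from (3) and Lemma 1(ii).

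### 4.2 From potentials to the axioms

Given a compatible family, also put $\varphi_\emptyset(x)=\varphi_{[n]}(x)=\sum_i x_i$. Define
$$\sigma(x,y)=\operatorname{sign}\big(\varphi_P(y)-\varphi_P(x)\big)\qquad\text{when }r=y-x\in K_P.$$
This does not depend on $P$. If $r\ge0$ or $r\le0$, use monotonicity. Otherwise use compatibility to compare $P$ with $\{i:r_i>0\}$. The market is $\{\sigma=0\}$, and the sets $\{\sigma\ge0\}$ and $\{\sigma\le0\}$ are closed.

Both $\sigma(x,y\oplus t)$ and $\sigma(x\oplus t,y)$ take both signs as $t$ varies. So each has a zero, which is (L).

A segment splits into finitely many pieces, each in one orthant $x+K_P$. Applying monotonicity on each piece gives
$$\sigma(x,y)\ge0,\ y'\gneq y\quad\Longrightarrow\quad\sigma(x,y')>0.$$
In the same way, $\sigma(x,y)\le0$ and $x'\gneq x$ imply $\sigma(x',y)<0$. This proves (N) and shows that $A(x)=\{y:\sigma(x,y)\ge0\}$.

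Two non-reversing trades and their sum lie in a common $K_P$, which gives (S). Part (a) is proved.

### 4.3 Parts (b) and (c)

We work in the original coordinates. First, (DR) is equivalent to
$$x\to y,\quad z=y+\alpha(y-x)\in\Omega,\quad\alpha>0\quad\Longrightarrow\quad\sigma(y,z)\le0.\tag{4}$$
Indeed, a violation of (DR) gives a successor of $y$ below $z$, so $\sigma(y,z)>0$. Conversely, if $\sigma(y,z)>0$, then $y\to z-d$ for a strictly positive vector $d$. For large $M$, the choices $r'=Md$, $r=y-x+r'$ and $\beta=\alpha+1/M$ violate (DR).

Suppose $\varphi_P$ is not quasiconcave on a segment with direction in $K_P$. Then there are consecutive points $p_1,p_2,p_3$ on it and a number $c$ with $\varphi_P(p_2)<c<\min\{\varphi_P(p_1),\varphi_P(p_3)\}$. Take $x\in(p_1,p_2)$ and $y\in(p_2,p_3)$ on level $c$, and $z=p_3$. These violate (4).

Conversely, suppose (4) fails, with $y-x\in K_P$. Choose $i$ with $x_i\ne y_i$. For small $\varepsilon>0$, the segment from $x+\varepsilon e_i$ to $z-\alpha\varepsilon e_i$ has direction in $K_P$ and contains $y$. Both endpoints have larger $\varphi_P$-value than $y$. This proves (b).

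For (c), let $Z=\{\varphi_P=c\}$ and $z_0\in Z$. As in Lemma 1, choose $x\in Z$ with $z_0-x\in\operatorname{int}K_P$. In a small ball about $z_0$, the set $\{\varphi_P\ge c\}$ agrees with $A(x)$, so it is convex there.

Define a continuous function $\Lambda$ by $y-\Lambda(y)\mathbf1\in Z$ on $\mathbb R^n$, or by $y/\Lambda(y)\in Z$ on $\mathbb R^n_{>0}$. Take $y,y'$ near a given point, and let $z,z'$ be the corresponding points of $Z$. For $\theta\in[0,1]$ put $\mu=\theta\Lambda(y)+(1-\theta)\Lambda(y')$. Then $\theta y+(1-\theta)y'$ equals $\bar z+\mu\mathbf1$, or respectively $\mu\bar z$, for some $\bar z\in[z,z']$. Since $\varphi_P(\bar z)\ge c$, the $\Lambda$-value of this point is at least $\mu$.

So $\Lambda$ is locally concave, hence concave. Its superlevel set $\{\varphi_P\ge c\}$ is therefore convex.

Finally, $x$ is a boundary point of $A(x)$ and each $x+e_i$ is an interior point. So a supporting hyperplane at $x$ has a strictly positive inward normal. On $\mathbb R^n$, it follows that $\sigma(x,x+r-\beta r')$ is negative for large $\beta$. It is positive at $\beta=0$, which gives Liquidation. ∎

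## 5. Proof of Theorem 2

For a fee system, the family $(\Phi_P)$ is compatible. The functions $\Phi_\emptyset$ and $\Phi_{[n]}$ are also increasing, because on any coordinate line each differs by a constant from some $\Phi_P$ with $P\in\mathcal P$. So (1) is the split-invariant market of this family. This proves the converse statements in (a) and (b).

### 5.1 Reversible markets

Reversibility and Lemma 1(ii) make $\varphi_P$ equivalent to $\varphi_{[n]\setminus P}$.

Consider a plane on which only coordinates $i,j$ vary. The order that $\varphi_P$ induces there depends only on $P\cap\{i,j\}$. To see this, use compatibility to compare $P$ with that intersection, or with $[n]\setminus\{i,j\}$ if the intersection is empty. Hence there are at most two orders on the plane:

* $\succeq_S$, when $P$ contains both of $i,j$ or neither;
* $\succeq_O$, when $P$ contains exactly one.

Two distinct $S$-indifferent points of the plane can be written as $p_i=a+se_i$ and $p_j=a+s'e_j$, with $s,s'>0$. Take a third index $k$. Since $n\ge4$, we have $\{i,j,k\}\in\mathcal P$. If $p_i,p_j$ are close enough to a given point, some $p_k=a+s''e_k$ lies on their $\varphi_{ijk}$-level. The three points are then pairwise $S$-indifferent.

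Suppose $p_i\succ_Op_j$. Then:

* $\varphi_i(p_i)>\varphi_i(p_j)=\varphi_i(p_k)$, so $p_i\succ_Op_k$;
* $\varphi_k(p_j)=\varphi_k(p_i)>\varphi_k(p_k)$, so $p_j\succ_Op_k$;
* $\varphi_j(p_k)=\varphi_j(p_i)>\varphi_j(p_j)$, so $p_k\succ_Op_j$.

This is a contradiction, and the case $p_j\succ_Op_i$ is symmetric. By Lemma 1(i), the two orders coincide on every coordinate plane.

Now let $\varphi_P(x)=\varphi_P(y)$ with $x\ne y$. Choose $i,j$ with $x_i<y_i$ and $x_j>y_j$. Move from $x$ along its level curve in the $(i,j)$-plane until one of these two coordinates reaches its target. Finitely many such moves reach $y$, and each preserves every $\varphi_{P'}$.

So all the potentials are equivalent, and the market is a CFMM. The last assertion of (a) follows from Theorem 1(b) and $A(x)=\{\Phi\ge\Phi(x)\}$.

### 5.2 Markets with a spread

We use Debreu's additive representation theorem [D; see also W] in the following form.

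> Let $F$ be a continuous real function on a finite product of connected separable spaces. Suppose that, whenever two points share their $i$th coordinate, the comparison of their $F$-values does not depend on that shared value. Suppose also that $F$ depends on at least three coordinates. Then $h\circ F=\sum_i u_i(\xi_i)$ for some continuous functions $u_i$ and some strictly increasing $h$.

Here $h$ maps an interval onto an interval, so it is a homeomorphism.

Fix a state $a$ and normalize $\varphi_P(a)=0$. In Steps 1–4, identities hold for states near $a$ and potential values near $0$. Only finitely many identities and compositions occur, so the neighborhoods can be chosen to suit all of them.

**Step 1: a common scale.** For $P\subseteq P'$, write $\varphi_{P'}=t_{P',P}\circ\varphi_P$ on the slice through $a$ that fixes $P'\setminus P$. View these maps as germs at $0$ of increasing homeomorphisms. Restriction to the smallest slice gives $t_{P'',P'}\,t_{P',P}=t_{P'',P}$.

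It follows that $m_{ji}=t_{P,\{j\}}^{-1}t_{P,\{i\}}$ is the same for every $P\in\mathcal P$ containing $i$ and $j$. Because $n\ge4$, we may take $P=\{1,i,j\}$, which gives $m_{ji}m_{i1}=m_{j1}$. Therefore $c_P=t_{P,\{i\}}m_{i1}$ does not depend on the choice of $i\in P$, and $t_{P',P}\,c_P=c_{P'}$.

Put $\psi_P=c_P^{-1}\circ\varphi_P$. Then $\psi_{P\cup i}=\psi_P$ on the hyperplane $x_i=a_i$.

**Step 2: commuting maps.** Let $i\notin P$, with $P$ and $P\cup i$ in $\mathcal P$. Compatibility gives
$$\psi_{P\cup i}(x)=T_{P,i}^{x_i}(\psi_P(x)).$$
Here $T_{P,i}^t$ is an increasing local homeomorphism, and $T_{P,i}^{a_i}$ is the identity. This map and its inverse are jointly continuous in $t$ and their argument, as one sees by solving for one coordinate other than $i$.

Suppose $j\notin P\cup i$ and $P\cup\{i,j\}\in\mathcal P$. The triple $(x_i,x_j,\psi_P(x))$ takes all values near $(a_i,a_j,0)$. Adding $i$ and $j$ in either order gives
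$$T_{P\cup i,j}^{s}\circ T_{P,i}^{t}=T_{P\cup j,i}^{t}\circ T_{P,j}^{s}.\tag{5}$$
Setting $s=a_j$ shows that $T_{P,i}=T_{P\cup j,i}$.

The nonempty proper subsets of $[n]\setminus\{i\}$ are connected by adding and removing single elements, since $n-1\ge3$. So $T_{P,i}=T_i$ does not depend on $P$. Taking $P=\{k\}$ in (5) now gives
$$T_i^t\circ T_j^s=T_j^s\circ T_i^t\qquad(i\ne j).$$

**Step 3: three assets carry fees.** Call $i$ *active* if $T_i^t(0)\neq0$ for values of $t$ arbitrarily near $a_i$.

Suppose $i\neq j$ are both inactive. Take a small nonzero trade $a\to y$ that raises coordinate $i$, lowers coordinate $j$, and changes nothing else. Then $\psi_i(y)=0$, so
$$T_i^{y_i}(\psi_j(y))=\psi_{ij}(y)=T_j^{y_j}(0)=0=T_i^{y_i}(0).$$
Hence $\psi_j(y)=0$ and $y\to a$, contradicting the spread. So at least $n-1\ge3$ assets are active.

**Step 4: a local fee system.** Let $I_i$ be a small interval about $a_i$. For $\xi_i=(t,t')\in I_i^2$, put $S_i(\xi_i)=T_i^t\circ(T_i^{t'})^{-1}$, and define
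$$F(\xi)=S_1(\xi_1)\circ\dots\circ S_n(\xi_n)(0).$$
The factors commute. Any one of them can be moved to the outside, where it preserves comparisons. Moreover $F$ depends on every active coordinate. Debreu's theorem therefore gives $h\circ F=\sum_i u_i$.

Put $g_i(t)=u_i(a_i,a_i)-u_i(t,a_i)$. Then
$$h(T_i^t(\ell))=h(\ell)-g_i(t)$$
for every $\ell=F(\xi)$ with $\xi_i=(a_i,a_i)$.

These values $\ell$ form an interval. For an active $j\ne i$, the interval contains $T_j^s(0)$ and $(T_j^s)^{-1}(0)$, which have opposite signs for suitable $s$. So it contains a neighborhood of $0$.

Thus $h\circ\psi_{P\cup i}=h\circ\psi_P-g_i(x_i)$ near $a$. The function
$$\Phi=h\circ\psi_P+\sum_{i\in P}g_i(x_i)$$
is consequently independent of $P$, and $\Phi_P$ is locally equivalent to $\varphi_P$. Call any local tuple $(\Phi,g_1(x_1),\dots,g_n(x_n))$ of continuous functions with this last property a *chart*.

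**Step 5: uniqueness of charts.** Take charts $(\Phi,g)$ and $(\tilde\Phi,\tilde g)$ at $a$, with all functions normalized to vanish at $a$. Write $\tilde\Phi_P=k_P\circ\Phi_P$. Restriction to $x_i=a_i$ shows that $k_P=k_{P\cup i}$ near $0$. So all the $k_P$ equal one germ $k$, and
$$k(\ell-g_i(t))=k(\ell)-\tilde g_i(t)$$
for $(t,\ell)$ near $(a_i,0)$.

Some $g_i$ is nonconstant on every neighborhood of $a_i$, since otherwise small trades would be reversible. Subtracting the case $\ell=0$ gives $k(\ell+u)=k(\ell)+k(u)$. This holds for all small $\ell$ and all $u$ in a nondegenerate interval containing $0$.

By continuity, $k(u)=\lambda u$ on one side of $0$, with $\lambda>0$. Taking $\ell=-u$ gives the other side. Hence $(\tilde\Phi,\tilde g)=\lambda(\Phi,g)$ near $a$.

**Step 6: a global fee system.** Let $\Gamma$ be the group of transformations that multiply all $n+1$ functions by a common positive number and add a constant to each. By Steps 4 and 5, $\Gamma$ acts freely and transitively on the germs of charts at every point.

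Over the domain $U$ of a chart, the space of these germs is therefore $U\times\Gamma$, with $\Gamma$ discrete. So the space of germs is a covering of $\mathbb R^n$. Since $\mathbb R^n$ is simply connected, there is a global section $(\Phi,G_1,\dots,G_n)$, unique up to $\Gamma$.

Each $G_i$ is locally constant on the hyperplanes $x_i=t$, so $G_i(x)=g_i(x_i)$. Each $\Phi_P$ is locally equivalent to $\varphi_P$. It is therefore increasing, and globally equivalent to $\varphi_P$ by Lemma 1(i). This proves (b).

### 5.3 Convexity

We return to the original coordinates.

**Sufficiency.** Suppose all $g_i$ are nondecreasing. If $y-x\in K_P$, then $P$ minimizes $\Phi_{P'}(y)-\Phi_{P'}(x)$ over all $P'$. Together with monotonicity, this gives
$$A(x)=\bigcap_{P\in\mathcal P}\{y:\Phi_P(y)\ge\Phi_P(x)\}.$$
This set is convex when all $\Phi_P$ are quasiconcave. The formula also shows that $y\in A(x)$ implies $A(y)\subseteq A(x)$, which proves the assertion about sequences of trades.

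By (1), a trade $x\to y$ is reversible exactly when $\sum_i|g_i(y_i)-g_i(x_i)|=0$. A nonzero trade changes at least two coordinates. So a nonzero reversible trade exists exactly when two of the $g_i$ have intervals of constancy.

**Necessity.** Suppose the market is convex. Each $\Phi_P$ is quasiconcave by Theorem 1(c). It remains to show that $g_i$ is nondecreasing.

Fix a state $a$ and distinct indices $j,k\ne i$. Let $(s,\ell)$ range over a small closed rectangle about $(a_i,\Phi_j(a))$. Let $z(s,\ell)$ be the point of the $(i,k)$-plane through $a$ with $z_i=s$ and $\Phi_j(z)=\ell$. Its $k$th coordinate $u(s,\ell)$ is continuous, strictly increasing in $\ell$, and convex in $s$.

Choose $\eta,\eta'>0$ with $\Phi_j(a+\eta e_k-\eta'e_j)=\Phi_j(a)$. Shrink the rectangle and adjust coordinates $i,j$ of this point. For each $(s,\ell)$ we then obtain a state $x$ with
$$x_i=s,\qquad\Phi_j(x)=\ell,\qquad x_j<a_j,\qquad x_k>\max u.$$

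For small $\delta>0$ put $D=g_i(s+\delta)-g_i(s)$. The points $z(s-\delta,\ell)$ and $z(s,\ell)$ are successors of $x$, by trades in $K_{\{j\}}$. The point $z(s+\delta,\ell+D)$ is a successor by a trade in $K_{\{i,j\}}$. Convexity of $A(x)$ gives
$$u(s-\delta,\ell)+u(s+\delta,\ell+D)\ge2u(s,\ell).\tag{6}$$

Fix interior values $\ell_0<\ell_1$, and put $U(s)=\int_{\ell_0}^{\ell_1}u(s,\ell)\,d\ell$. This function is convex. If $D<0$, then
$$\int_{\ell_0}^{\ell_1}\big[u(s+\delta,\ell)-u(s+\delta,\ell+D)\big]d\ell=\int_0^{|D|}\big[u(s+\delta,\ell_1-\tau)-u(s+\delta,\ell_0-\tau)\big]d\tau\ge m|D|.$$
By compactness, $m>0$ can be chosen independently of $s$ and of small $\delta$. Integrating (6) therefore yields
$$-mD\le U(s-\delta)-2U(s)+U(s+\delta).$$
If $D\ge0$, this inequality holds by convexity of $U$.

For interior values $s'<s''$, take $\delta=(s''-s')/N$ and sum over $s=s',s'+\delta,\dots,s''-\delta$. Both sides telescope:
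$$m\big(g_i(s')-g_i(s'')\big)\le\big[U(s'')-U(s''-\delta)\big]-\big[U(s')-U(s'-\delta)\big].$$
The right side tends to $0$ as $N\to\infty$. So $g_i$ is locally nondecreasing, hence nondecreasing. This proves (c).

### 5.4 Three assets

Take positive numbers $\alpha\ne\beta$, and put
$$\kappa_{12}=\kappa_{23}=\kappa_{31}=\alpha,\qquad\kappa_{21}=\kappa_{32}=\kappa_{13}=\beta,\qquad\kappa_{ii}=1.$$
Define
$$\varphi_i(x)=\sum_jx_j/\kappa_{ij},\qquad\varphi_{[3]\setminus j}(x)=\sum_i\kappa_{ij}x_i.$$
For $i\ne j$, these two functions have proportional linear parts on $(i,j)$-planes, so the family is compatible. Its market exchanges one unit of asset $i$ for $\kappa_{ij}$ units of asset $j$. By Theorem 1, it is split-invariant and satisfies (DR).

Suppose it has the form (1). Fix $a$ and put $c_j(s)=\Phi(a+se_j)$ for $s\ge0$. Since $\Phi_i$ is equivalent to $\varphi_i$, we have $c_j(\kappa_{ij}s)=c_k(\kappa_{ik}s)$ whenever $\{i,j,k\}=[3]$. With $\theta=\beta/\alpha$, this gives
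$$c_2(s)=c_3(\theta s)=c_1(\theta^2s)=c_2(\theta^3s).$$
But $c_2$ is strictly increasing and $\theta\neq1$, a contradiction.

For $(\alpha,\beta)=(2,\tfrac12)$ we have $\varphi_i=\varphi_{[3]\setminus i}$, so the market is reversible.

Now take $(\alpha,\beta)=(\tfrac12,\tfrac13)$. Every trade is a nonnegative combination of the vectors $e_k-\kappa_{kl}e_l$ with $k\ne l$. Each has positive coordinate sum, so the market has a spread. Every $\varphi_P$ is nonnegative on these vectors, because $\kappa_{ik}\kappa_{kl}\le\kappa_{il}$. Hence $A(x)=\bigcap_P\{y:\varphi_P(y)\ge\varphi_P(x)\}$ is convex. This proves (d). ∎

## 6. Equivalence to prediction markets

Let $\Omega=\mathbb R^n$, and let security $i$ pay one unit in outcome $i$. A maker with cash $m$ and outstanding shares $q$ has net payoff vector $x=m\mathbf1-q$. As in [FPW], a *cost function* is a convex increasing $C$ with $C(q+t\mathbf1)=C(q)+t$. Each cost function defines a proper scoring rule by convex duality.

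Suppose the bundle $b$ costs $c(x,b)$ at position $x$. The *cashless market* of $c$, following [FPW], is
$$x\to x'=x-b+c(x,b)\mathbf1.$$
Call a continuous $c$ a *split-invariant pricing rule* if:

* **(P1)** each $c(x,\cdot)$ is a cost function with $c(x,0)=0$;
* **(P2)** for each $y$, the function $c(x,x-y)$ is increasing in $x$;
* **(P3)** $c(x,b+b')=c(x,b)+c(x',b')$ whenever the net payoffs of the two consecutive purchases have opposite signs in no outcome.

**Theorem 3.**

(a) For every $n\ge2$, passing to the cashless market is a bijection from split-invariant pricing rules to convex split-invariant markets. Along any run of trades in one cone $K_P$, the prices are those of a single cost-function market.

(b) Let $n\ge4$, and suppose the market is reversible or has a spread. Then there are cost functions $C(\cdot,v)$ and nondecreasing functions $g_i$ with the following property. The maker's cash is always $C(q,v)$, and the bundle $b$ costs
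$$C(q+b,v')-C(q,v),\qquad v'=v+(\Delta g_1)^-+\sum_{i\ge2}(\Delta g_i)^+.\tag{7}$$
Here $\Delta g_i=g_i(x_i')-g_i(x_i)$, $t^\pm=\max(\pm t,0)$, and $x'=C(q+b,v')\mathbf1-q-b$. These equations determine $v'$ uniquely.

In the reversible case $v$ is constant, and we recover the equivalence of [FPW]. With a spread, the axioms force the volume-parameterized form introduced in [AFLV], with volume measured on net positions.

*Proof.* (a) Given a market, put $c(x,b)=Q(x,x-b)$. Section 4.1 gives continuity, (P2), and all of (P1) except convexity. Also
$$c(x,b)\le t\iff x-b+t\mathbf1\in A(x),$$
so $c(x,\cdot)$ is convex exactly when $A(x)$ is. Two consecutive purchases end at $x-(b+b')+(c(x,b)+c(x',b'))\mathbf1$, so (P3) is exactly (S).

Conversely, given $c$, we have $x\to y$ exactly when $c(x,x-y)=0$. Monotonicity in (P1) and (P2) gives (N). Translation invariance in (P1) gives the first half of (L). For the second half, $c(x+t\mathbf1,x+t\mathbf1-y)$ is continuous in $t$ and takes both signs.

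For a continuous, increasing, quasiconcave $\Psi$ and $v\in\Psi(\mathbb R^n)$, define $C(q,v)$ by
$$\Psi(C(q,v)\mathbf1-q)=v.$$
This is the construction of [FPW, Theorem 3]. The function $C(\cdot,v)$ is increasing and translation invariant. Its epigraph is a linear preimage of $\{\Psi\ge v\}$, so it is convex. At a position $x=m\mathbf1-q$ we have $m=C(q,\Psi(x))$. Hence every trade costs
$$C(q+b,\Psi(x'))-C(q,\Psi(x)).$$
For a run in $K_P$, take $\Psi=\varphi_P$. It is quasiconcave by Theorem 1(c) and constant along the run.

(b) Apply Theorem 2 and take $\Psi=\Phi-g_1(x_1)$ and $v=\Psi(x)$. Equation (1) becomes the update in (7). As $v'$ varies, $x'$ runs bijectively over the line $x-b+\mathbb R\mathbf1$. That line contains exactly one successor of $x$, so $v'$ is unique. ∎

## 7. Scale invariance and constant fee rates

Call a market *invariant* if $x\to y$ implies $x\oplus t\to y\oplus t$ for all $t$. On $\mathbb R^n_{>0}$ this is scale invariance. On $\mathbb R^n$ it says that prices ignore the maker's cash. Define:

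* on $\mathbb R^n_{>0}$: $B_\rho(s)=s^\rho/\rho$ for $\rho\ne0$, and $B_0(s)=\log s$;
* on $\mathbb R^n$: $B_\rho(s)=e^{\rho s}/\rho$ for $\rho\neq0$, and $B_0(s)=s$.

**Theorem 4.** Let $n\ge4$, and let the market be split-invariant and invariant, with a spread.

(a) Its fee system can be written as
$$\Phi=B_\rho\circ L,\qquad g_i=a_iB_\rho,$$
where $\rho,a_1,\dots,a_n$ are real numbers and $L$ is continuous and increasing, with $L(x\oplus t)=L(x)\oplus t$.

(b) Suppose also that $\Phi$ is $C^1$ and that all $\Phi_P$ have positive partial derivatives. Let $R_{ij}$ be the marginal amount of asset $j$ received per unit of asset $i$. If every round-trip factor $R_{ij}R_{ji}$ is independent of the state, then
$$\Phi=\sum_iw_iB_\rho(x_i)+\text{const},\qquad w_i>0.$$

On the positive orthant, the potentials in (b) are the constant-elasticity pools, including weighted geometric means. On $\mathbb R^n$, the convex cases are LMSR and constant sum. These are the classes that [SKM] obtain by assuming independence. Here independence follows from charging a constant fee rate in a split-invariant way.

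*Proof.* (a) Work in $\mathbb R^n$. Translating a fee system gives another one for the same market. By uniqueness in Theorem 2(b), each function $F$ among $\Phi,g_1(x_1),\dots,g_n(x_n)$ satisfies
$$F(x+t\mathbf1)=\lambda(t)F(x)+b_F(t),$$
with a common $\lambda(t)>0$. Taking differences of values of $\Phi$ shows that $\lambda$ is continuous and multiplicative. So $\lambda(t)=e^{\rho t}$, and the continuous function $b_F$ satisfies
$$b_F(t+t')=e^{\rho t}b_F(t')+b_F(t).$$

If $\rho=0$, each $b_F$ is linear. Rescaling so that $b_\Phi(t)=t$ and removing constants gives the claim.

If $\rho\ne0$, exchanging $t$ and $t'$ shows that $b_F$ is a multiple of $e^{\rho t}-1$. After adding a constant to $F$, we have $F(x+t\mathbf1)=e^{\rho t}F(x)$. This gives $g_i=a_iB_\rho$. Monotonicity gives $\rho\Phi>0$, so we may take $L=\rho^{-1}\log(\rho\Phi)$.

(b) Work in the original coordinates. Differentiating (1) gives $R_{ij}=(\partial_i\Phi-g_i')/\partial_j\Phi$. Hence $R_{ij}R_{ji}=\gamma_i\gamma_j$, where $\gamma_i=1-g_i'/\partial_i\Phi>0$. All pairwise products are constant, so each $\gamma_i$ is constant.

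If $a_i\ne0$, it follows that $\partial_i\Phi=w_iB_\rho'(x_i)$, with $w_i=a_i/(1-\gamma_i)$. At most one coefficient vanishes, because a swap between two fee-free assets is reversible. If $a_k=0$, then $\Phi-\sum_{i\ne k}w_iB_\rho(x_i)$ depends only on $x_k$. The transformation law in (a) makes it equal to $w_kB_\rho(x_k)$ plus a constant. Monotonicity gives $w_i>0$ for all $i$. ∎
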